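\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fb}{\overline{\FF}_{q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title[Points of large order on curves]{Points of large order on curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

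\begin{abstract}
We study orders of points on a curve in $\Gm \times G$, where $G$ is a semiabelian variety over a finite field.
We show that if the first coordinate has large degree $d$ and order at most $d^{2-\e}$, then the second coordinate has order at least $\exp(d^{\delta})$, unless the curve is a coset.
For plane curves this improves Voloch's bound $\exp(\delta(\log d)^{2})$.
We also obtain an elliptic analog of the lower bound for orders of Gauss periods, and we show that the points of small abscissa on an elliptic curve generate a large group modulo every large prime.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the main results}}

\subsection{Introduction}
Write $\ord P$ for the order of an element $P$ of a group.
No deterministic polynomial time algorithm is known for finding a generator of the multiplicative group of a finite field, and so one looks for explicit elements whose order is provably large.
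The basic example is due to von zur Gathen and Shparlinski \cite{GS}.
If $\zeta$ is a root of unity of odd prime order $d+1$ and of degree $d$ over $\FF_q$, then the Gauss period $\zeta+\zeta^{-1}$ has order at least $\exp(c\sqrt{d})$ for large $d$.
The constant was improved by Ahmadi, Shparlinski, and Voloch \cite{ASV}.

This example concerns a point of the curve $y=x+x^{-1}$.
A conjecture of Poonen, recorded in \cite{Vo2007}, predicts that on any curve in a semiabelian variety, other than a coset, a point of degree $d$ has order exponential in $d$.
Voloch \cite{Vo2007} proved the following result in this direction.
Let $F\in\FF_q[x,y]$ be absolutely irreducible and satisfy a mild nondegeneracy condition.
If $F(a,b)=0$, $ab\ne0$, and $d=[\FF_q(a):\FF_q]$ is large, then
\begin{equation}\label{Vol}
\ord a< d^{2-\e}\quad\Longrightarrow\quad \ord b\geq \exp\bigl(\delta(\log d)^{2}\bigr)
\end{equation}
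with $\delta=\delta(F,\e)>0$.
When $b$ is a rational function of $a$, he obtained a bound of the shape $\exp(d^{\delta})$, as for Gauss periods; see \cite{Vo2010} for rational functions on elliptic curves.
For a general curve, \eqref{Vol} is the best bound that we have found in the literature.
Thus there is the problem of whether the bound $\exp(d^{\delta})$ holds on every curve.
It is of particular interest when the second coordinate lies on an elliptic curve, since then it is never a rational function of the first.

A similar problem arises over prime fields.
Orders of points on varieties modulo $p$ have been studied by Chang \cite{Ch}, by Chang, Kerr, Shparlinski, and Zannier \cite{CKSZ}, and by Kerr, Mello, and Shparlinski \cite{KMS}.
In these works one obtains a power of $p$ for almost all primes, but only a power of $\log p$ for every prime.
For an elliptic curve, Kohel and Shparlinski \cite{KS} used character sums to find generators in a set of size $p^{1/2+\e}$; see also \cite{SV} for extension fields.
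Character sum estimates give no information about sets whose size is a power of $\log p$.

In this paper we prove the bound $\exp(d^\delta)$ for all curves other than cosets, and a corresponding result for every large prime $p$.

\subsection{Statement of the main results}
By a \emph{coset} we mean a translate of an algebraic subgroup, both taken over $\Fb$.

\begin{theorem}\label{T1}
Let $G$ be a semiabelian variety over $\FF_q$, and let $X\subset\Gm\times G$ be a closed, geometrically irreducible curve over $\FF_q$ which is not a coset.
Suppose that the projection $X\to\Gm$ is nonconstant, of degree $D$.
Let $0<\e<1$.
If $(a,P)\in X(\Fb)$ satisfies $d=[\FF_q(a):\FF_q]\geq d_0$ and $\ord a\leq d^{2-\e}$, then
\[
\ord P\geq \exp\bigl(d^{\,\e/(6D+11)}\bigr).
\]
Here $d_0$ depends only on $q$, $G$, $X$, and $\e$.
\end{theorem}

Cosets have to be excluded, because on them $\ord P\ll\ord a$.
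Taking $G=\Gm$, we obtain the following improvement of \eqref{Vol}.

\begin{corollary}
Let $F\in\FF_q[x,y]$ be absolutely irreducible with at least three nonzero terms, and let $0<\e<1$.
If $a,b\in\Fb^{\times}$ satisfy $F(a,b)=0$, if $d=[\FF_q(a):\FF_q]$ is sufficiently large, and if $\ord a\le d^{2-\e}$, then $\ord b\geq\exp(d^{\delta})$ with $\delta=\e/(6\deg_yF+11)$.
\end{corollary}

For the abscissa on an elliptic curve we get a better exponent, uniformly in the curve and in $q$.

\begin{theorem}\label{T2}
For every $\e>0$ there is $c(\e)>0$ with the following property.
Let $q$ be odd, and let $E\colon y^2=f(x)$ be an elliptic curve over $\FF_q$, with $f$ a monic cubic.
Let $\zeta\in\Fb^{\times}$ have order $R$ and degree $d$ over $\FF_q$, and let $P\in E(\Fb)$ satisfy $x(P)=\zeta$.
Then
\[
\ord P\geq \exp\bigl(c(\e)\,d^{4/9}R^{-2/9-\e}\bigr).
\]
\end{theorem}

In particular, if $R$ is a large prime and $q$ is a primitive root modulo $R$, then $(\zeta,\sqrt{f(\zeta)})$ is an explicit point of $E(\FF_{q^{2d}})$ of order at least $\exp(d^{2/9-\e})$.

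\begin{theorem}\label{T3}
Let $E\colon y^2=f(x)$ be an elliptic curve, with $f\in\ZZ[x]$ a monic cubic.
There is $N_0=N_0(f)$ such that, for every prime $p$ and every integer $N$ with $N_0\le N\le(\log p)^{2/7}$, the points of $E(\FF_{p^2})$ with abscissa in $\{1,\dots,N\}$ generate a group of order at least $2^{N/(\log N)^{4}}$.
\end{theorem}

The largest admissible $N$ gives a group of order at least $\exp((\log p)^{2/7-o(1)})$, with no exceptional set of large primes.

We do not prove Poonen's conjecture.
Theorem \ref{T1} keeps Voloch's hypothesis on $\ord a$, and we do not expect any of our exponents to be optimal.

\subsection{Organization of the paper and comments on the proofs}
The starting point is that of \cite{GS} and \cite{Vo2007}.
Since $a$ has small order, many of its conjugates are small powers $\alpha^{n_1},\dots,\alpha^{n_r}$ of a single element $\alpha$.
The corresponding conjugates of $P$ are then the values at $T=\alpha$ of algebraic functions $P_1,\dots,P_r$ of $T$ of small height.
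If $P$ has small order, these values satisfy relations with small coefficients.
One can rule out a given relation by taking a norm, but a relation with $s$ terms lives in a field of degree about $D^{s}$.
This restricts $s$ to $O(\log d)$, and it is the reason for the shape of \eqref{Vol}.

We do not rule out any single relation.
Instead, we show that a positive proportion of the $P_i$ cannot be dependent at the same time.
The relations are assembled into a homomorphism $Z$ from a lattice of rank $O(r)$ to $G^m$, where $m\geq r/2$.
Since the rank and the dimension are comparable, a polynomial of degree $r^{O(1)}$ can vanish on the image of a ball of radius $O(r)$.
The ball is Galois stable, so this polynomial is defined over the ground field.
At each place above $T=\alpha$, the map $Z$ has a short period, and different places supply conjugate periods.
A lattice point outside the ball is moved toward the origin by a proportion $\gg 1/r$ of these periods.
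The product formula sees only this proportion, and not the degree of the field.
Hence the vanishing spreads to a much larger ball, which is impossible.

The scheme of Siegel's lemma followed by extrapolation on a finitely generated group is that of Schneider's method in several variables; see Waldschmidt \cite{Wa}.
Extrapolation by means of congruences is familiar from the work of Dobrowolski \cite{Do}.

We prove the extrapolation step in Section \ref{S2} and apply it to reductions of points in Section \ref{S3}.
Section \ref{S4} supplies the independence of the functions $P_i$, and the theorems are deduced in Section \ref{S5}.

\section{\textbf{An extrapolation principle}}\label{S2}

Let $K$ be $\QQ$ or a rational function field $k(T)$ over a perfect field $k$.
For a nonarchimedean place $\fp$ of $K$, let $\deg\fp$ be $\log p$ in the first case, and the degree of the residue field over $k$ in the second.
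We give a uniformizer at $\fp$ the absolute value $e^{-\deg\fp}$.

Let $L/K$ be a finite Galois extension with group $\cG$.
For a place $w$ of $L$, let $|\cdot|_w$ extend the absolute value of $K$ below $w$, and let $1/\lambda_w$ be the number of conjugates of $w$.
The product formula reads $\sum_w\lambda_w\log|\beta|_w=0$ for $\beta\in L^\times$.
For a vector $x$ over $L$, let $\|x\|_w$ be the Euclidean norm if $w$ is archimedean and the maximum norm otherwise.
The height of a point of projective space is
\[
h(x)=\sum_w\lambda_w\log\|x\|_w .
\]
We write $x\equiv x'\pmod w$ if two projective points have the same reduction at $w$, and we use this notation coordinatewise on $\PP^1(L)^m$.

Given integers $m,\ell\geq1$, a \emph{form} is a polynomial in $m$ pairs of variables which is homogeneous of degree $\ell$ in each pair.
It has $M=(\ell+1)^m$ coefficients, and its norms and height are those of its coefficient vector.

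\begin{proposition}\label{P1}
Let $\fp$ be a nonarchimedean place of $K$, unramified in $L$, and let $H\geq1$ and $\theta>0$.
Let $\Omega$ be a finite $\cG$-set with a real-valued function $v\mapsto|v|$, let $\Omega_0\subset\Omega$ be $\cG$-stable, and let $z\colon\Omega\to\PP^1(L)^m$ be $\cG$-equivariant.
Assume the following.
\begin{enumerate}
\item[(i)] We have $2\,\#\Omega_0\leq(\ell+1)^m$.
\item[(ii)] Every coordinate of every $z(v)$ has height at most $H$.
\item[(iii)] For each $v\in\Omega\setminus\Omega_0$, a proportion at least $\theta$ of the places $w\mid\fp$ admit some $v'\in\Omega$ with $|v'|<|v|$ and $z(v')\equiv z(v)\pmod w$.
\item[(iv)] We have $\theta\deg\fp>3m\ell H$.
\end{enumerate}
Then some nonzero form vanishes on $z(\Omega)$.
\end{proposition}

Note that $[L:K]$ does not occur in these conditions.

\subsection{Preliminaries}
For $\xi=(\xi_1,\dots,\xi_m)\in\PP^1(L)^m$, with homogeneous coordinates chosen, let $\mu(\xi)\in L^M$ be the vector of values of the monomials.
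Then
\begin{equation}\label{mon}
\|\mu(\xi)\|_w\leq\prod_{i=1}^m\|\xi_i\|_w^{\ell}
\end{equation}
at every place.
We need the following standard versions of Siegel's lemma and of Liouville's inequality.

\begin{lemma}\label{Sieg}
Let $\mathcal{Z}\subset\PP^1(L)^m$ be a $\cG$-stable set of at most $M/2$ points, all of whose coordinates have height at most $H$.
Then there is a nonzero form $F$ over $K$ which vanishes on $\mathcal Z$ and satisfies $h(F)\leq m\ell H+\frac12\log M$.
\end{lemma}

\begin{proof}
The forms over $L$ which vanish on $\mathcal Z$ make up a $\cG$-stable subspace $U\subset L^M$, so $U$ is defined over $K$.
Its dimension $u$ satisfies $u\geq M/2\geq M-u$.
Let $h(U)$ be the height of its Pl\"ucker vector.
It equals the height of the annihilator of $U$ (see \cite[\S2.8]{BG}), and the annihilator has a basis of $M-u$ vectors $\mu(\xi)$ with $\xi\in\mathcal Z$.
By Hadamard's inequality and \eqref{mon},
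\[
h(U)\leq(M-u)m\ell H\leq um\ell H .
\]
If $K=\QQ$, the lattice $U\cap\ZZ^M$ has covolume $e^{h(U)}$, and Minkowski's theorem gives a nonzero vector in it of length at most $\sqrt{u}\,e^{h(U)/u}$.
If $K=k(T)$, then $U$ defines a subbundle of $\mathcal O_{\PP^1}^M$ of rank $u$ and degree $-h(U)$.
This is a direct sum of line bundles, and a summand of largest degree gives a vector of height at most $h(U)/u$.
\end{proof}

\begin{lemma}\label{Liou}
Let $\fp$ be unramified in $L$, let $F$ be a nonzero form over $K$, and let $\xi\in\PP^1(L)^m$ have coordinates of height at most $H$.
Suppose that, for a proportion at least $\theta$ of the places $w\mid\fp$, the point $\xi$ is congruent modulo $w$ to a zero of $F$ in $\PP^1(L)^m$.
If $\theta\deg\fp>h(F)+m\ell H$, then $F(\xi)=0$.
\end{lemma}

\begin{proof}
Suppose that $F(\xi)\neq0$, and put
\[
A_w=\frac{|F(\xi)|_w}{\|F\|_w\prod_i\|\xi_i\|_w^{\ell}} .
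\]
This is unchanged on rescaling $F$ or any $\xi_i$, and $A_w\leq1$ by \eqref{mon}.
Let $w\mid\fp$ be a place at which $\xi$ is congruent to a zero of $F$.
If we scale so that $\|F\|_w=\|\xi_i\|_w=1$, then $F(\xi)$ reduces to zero.
Since $\fp$ is unramified, $A_w\leq e^{-\deg\fp}$.
These places have total weight at least $\theta$, so the product formula gives
\[
-h(F)-\ell\sum_ih(\xi_i)=\sum_w\lambda_w\log A_w\leq-\theta\deg\fp ,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
By (i), (ii), and Lemma \ref{Sieg}, there is a nonzero form $F$ over $K$ which vanishes on $z(\Omega_0)$ and has
\[
h(F)\leq m\ell H+\tfrac m2\log(\ell+1)\leq2m\ell H.
\]
If $F$ does not vanish on $z(\Omega)$, choose $v\in\Omega$ with $F(z(v))\neq0$ and $|v|$ minimal.
Then $v\notin\Omega_0$, and each point $z(v')$ in (iii) is a zero of $F$.
By (iv) and Lemma \ref{Liou} we get $F(z(v))=0$, a contradiction.
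\qed

\section{\textbf{Groups generated by reductions of points}}\label{S3}

We keep the notation of Section \ref{S2}.
Throughout this section $\fp$ is unramified in $L$, and $w$ is a fixed place above it.
All groups are written additively, including $\Gm$.

In the first proposition $K=k(T)$, and $G$ is either $\Gm\subset\PP^1$ or an abelian variety over $k$, embedded in projective space by a symmetric very ample line bundle.
For $\Gm$ the height is even and subadditive.
For an abelian variety it is a nonnegative quadratic form, by the theorem of the cube, since $G$ is defined over the constant field.
So in both cases
\begin{equation}\label{hsum}
h\Bigl(\sum_jb_jQ_j\Bigr)\leq\Bigl(\sum_j|b_j|\Bigr)^{2}\max_jh(Q_j)\qquad(b_j\in\ZZ,\ Q_j\in G(L)).
\end{equation}

\begin{proposition}\label{P2}
Let $K=k(T)$ with $k$ infinite, let $G$ be as above, and let $H\geq1$.
Let $P_1,\dots,P_r\in G(L)$ be points of height at most $H$, each having at most $D$ conjugates over $K$ and each reducing modulo $w$ to a point of $G$.
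Suppose that for every $i$ there is $\tau_i\in\cG$ which fixes $P_1,\dots,P_{i-1}$ and for which $\tau_iP_i-P_i$ has infinite order.
If
\[
\deg\fp\geq C_1r^{6D+8}H,
\]
then the reductions of $P_1,\dots,P_r$ generate a group with more than $2^{r/2}$ elements.
Here $C_1$ depends only on $D$.
\end{proposition}

In the second proposition $E\colon y^2=f(x)$ is an elliptic curve with good reduction at $\fp$.
It is defined over $\QQ$ if $K=\QQ$, and over $k$, of odd characteristic, if $K=k(T)$.
We take the equation to have good reduction itself.
We normalize the canonical height so that $\hat h(Q)=h(x(Q))+O(1)$; see \cite[VIII.9]{Si}.
In the function field case the error term is zero.

\begin{proposition}\label{P3}
Let $r\geq8$ and $H\geq1$.
Let $x_1,\dots,x_r\in K$ be such that $L=K(\sqrt{f(x_1)},\dots,\sqrt{f(x_r)})$ has degree $2^r$ over $K$.
Suppose that each $P_i=(x_i,\sqrt{f(x_i)})$ has infinite order and satisfies $\hat h(P_i)\leq H$.
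If
\[
\deg\fp\geq C_2r^{7/2}H,
\]
then the reductions of $P_1,\dots,P_r$ modulo $w$ generate a group with more than $2^{r/\log r}$ elements.
Here $C_2$ depends only on $f$ if $K=\QQ$, and is absolute if $K=k(T)$.
\end{proposition}

\subsection{Preliminaries}

\begin{lemma}\label{rel}
Let $\bar P_1,\dots,\bar P_r$ lie in a finite abelian group $A$.
Let $I$ be the set of indices $i$ for which there is a relation
\begin{equation}\label{eqrel}
\bar P_i=\sum_{j<i}c_{ij}\bar P_j,\qquad c_{ij}\in\{-1,0,1\}.
\end{equation}
Then $\#A\geq2^{r-\#I}$.
\end{lemma}

\begin{proof}
Distinct subsets of the complement of $I$ have distinct sums.
Otherwise the largest index in their symmetric difference would lie in $I$.
\end{proof}

\begin{lemma}\label{tree}
Let $B$ be a finite set, and let $z=(z_1,\dots,z_m)\colon B^m\to\PP^1(L)^m$.
Suppose that $z_i(b)$ depends only on $b_1,\dots,b_i$, and that it takes more than $\ell$ values as $b_i$ varies, for every choice of $b_1,\dots,b_{i-1}$.
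Then no nonzero form vanishes on $z(B^m)$.
\end{lemma}

\begin{proof}
Let $F$ vanish on $z(B^m)$.
By induction on $m$, the form $F(z_1(b_1),\,\cdot\,)$ is zero for every $b_1$.
Its coefficients are values of binary forms of degree $\ell$ at $z_1(b_1)$.
These binary forms have more than $\ell$ zeros, so $F=0$.
\end{proof}

The next lemma puts an orbit in isotropic position.
It frees us from determining the Galois group in Proposition \ref{P2}.

\begin{lemma}\label{iso}
Let $\cG$ act on $\RR^n$ by permuting coordinates, let $u\in\{0,1\}^n$ be nonzero, and let $V$ be the span of the orbit of $u$.
There is a $\cG$-invariant Euclidean norm $|\cdot|$ on $V$ with the following properties.
\begin{enumerate}
\item[(a)] We have $|u|^2\leq n$.
\item[(b)] Every coordinate of $v\in V$ is at most $|v|$ in absolute value.
\item[(c)] If $v\in V$ and $|v|>n$, then for a proportion at least $1/(2n)$ of the $\s\in\cG$, one of $v\pm\s u$ is shorter than $v$.
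\end{enumerate}
\end{lemma}

\begin{proof}
Let $\EE$ denote the average over $\s\in\cG$.
The operator $S=\EE[(\s u)(\s u)^{\mathsf T}]$ is positive definite on $V$ and commutes with $\cG$.
Define $\langle v,v'\rangle=v^{\mathsf T}S^{-1}v'$ on $V$.
Then
\[
|u|^2=\EE|\s u|^2=\dim V,\qquad \EE\langle v,\s u\rangle^2=|v|^2,\qquad v=\EE[\langle v,\s u\rangle\,\s u].
\]
The first identity gives (a).
The other two give (b), by the Cauchy--Schwarz inequality.

The quantity $\langle v,\s u\rangle^2$ has mean $|v|^2$ and is at most $n|v|^2$.
It is therefore at least $|v|^2/2$ for a proportion at least $1/(2n)$ of the $\s$.
For these $\s$ and a suitable sign,
\[
|v\pm\s u|^2\leq|v|^2-\sqrt2\,|v|+n<|v|^2
\]
when $|v|>n$.
\end{proof}

\subsection{Proofs of Propositions \ref{P2} and \ref{P3}}

\begin{proof}[Proof of Proposition \ref{P2}]
Implied constants depend only on $D$.
Suppose that the reductions $\bar P_i$ generate a group of order at most $2^{r/2}$.
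By Lemma \ref{rel}, we have relations \eqref{eqrel} for $i$ in a set $I$ of size $m\geq r/2$.

Index the coordinates of $\RR^n$ by the pairs $(i,Q)$, where $1\le i\le r$ and $Q$ is a conjugate of $P_i$.
Then $r\leq n\leq Dr$, and $\cG$ permutes the coordinates.
Let $u$ be the indicator vector of the pairs $(i,P_i)$.
For $v\in\ZZ^n$ put
\[
\varphi_i(v)=\sum_Qv_{(i,Q)}Q,\qquad Z_i(v)=\varphi_i(v)-\sum_{j<i}c_{ij}\varphi_j(v)\quad(i\in I).
\]
These are $\cG$-equivariant homomorphisms to $G(L)$, and $\varphi_i(u)=P_i$.
By \eqref{eqrel}, $Z_i(u)$ reduces to the identity at $w$.
Hence $Z_i(\s u)$ reduces to the identity at $\s w$, and
\begin{equation}\label{per}
Z_i(v\pm\s u)\equiv Z_i(v)\pmod{\s w}\qquad(v\in\ZZ^n,\ \s\in\cG,\ i\in I).
\end{equation}
For $G=\Gm$ this holds in $\PP^1$ even when $Z_i(v)$ has a zero or a pole at $\s w$, because the two sides differ by a unit congruent to $1$.

Take $V$ and $|\cdot|$ from Lemma \ref{iso}, put $\ell=2(2n+1)^{2D}$, and define
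\[
\Omega_0=\{v\in V\cap\ZZ^n:|v|\leq n\},\qquad\Omega=\{v\in V\cap\ZZ^n:|v|\leq2\ell n^2\}.
\]
We next choose a map $\xi$ to $\PP^1$.
If $G=\Gm$, it is the inclusion.
Otherwise it is a linear projection, defined over $k$, which is injective on the finite set of points $Z_i(v)$ with $i\in I$ and $v\in\Omega$, and whose center contains none of their reductions at places above $\fp$.
These requirements amount to the nonvanishing of finitely many nonzero polynomials in the coefficients of $\xi$, so they can be met because $k$ is infinite.
Then $\xi$ does not increase the heights of these points, and it preserves congruences between them at places above $\fp$.
Put
\[
z(v)=\bigl(\xi(Z_i(v))\bigr)_{i\in I}\qquad(v\in\Omega).
\]

We check the conditions of Proposition \ref{P1}.
By Lemma \ref{iso}(b) we have $\#\Omega_0\leq(2n+1)^n$, and $n\leq2Dm$, so (i) holds.
For $v\in\Omega$, the point $Z_i(v)$ is a combination of conjugates of the $P_j$ whose coefficients have absolute values summing to at most $2\ell n^3$.
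By \eqref{hsum}, condition (ii) holds with the bound
\[
H'=4\ell^2n^6H\ll r^{4D+6}H.
\]
Each place above $\fp$ is equal to $\s w$ for the same number of $\s$.
Thus Lemma \ref{iso}(c) and \eqref{per} give (iii) with $\theta=1/(2n)$.
Finally $3m\ell H'/\theta\ll r^{6D+8}H$, so (iv) holds if $C_1$ is large.
Therefore a nonzero form vanishes on $z(\Omega)$.

Now put $u_i=\tau_iu-u\in V\cap\ZZ^n$ for $i\in I$.
We have $\varphi_j(u_i)=\tau_iP_j-P_j$, so
\[
Z_j(u_i)=0\quad(j\in I,\ j<i),\qquad Z_i(u_i)=\tau_iP_i-P_i .
\]
Consider the vectors $v=\sum_{i\in I}b_iu_i$ with integers $0\leq b_i\leq\ell$.
They satisfy $|v|\leq2m\ell\sqrt n$, so they lie in $\Omega$.
The point $Z_i(v)$ is $b_i(\tau_iP_i-P_i)$ plus a point depending only on the $b_j$ with $j<i$.
As $b_i$ varies, it takes $\ell+1$ values, and so does $\xi(Z_i(v))$.
This contradicts Lemma \ref{tree}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
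Suppose that the group has order at most $2^{r/\log r}$.
By Lemma \ref{rel}, we have relations \eqref{eqrel} for $i$ in a set $I$ of size $m\geq r-r/\log r$.
In particular $r/m\leq1+2/\log r$.

Here $\cG=\{\pm1\}^r$, with $\s P_i=\s_iP_i$.
Let $\cG$ act on $\ZZ^r$ by sign changes, let $|\cdot|$ be the usual Euclidean norm, and put $u=(1,\dots,1)$ and
\[
Z_i(v)=v_iP_i-\sum_{j<i}c_{ij}v_jP_j,\qquad z(v)=\bigl(x(Z_i(v))\bigr)_{i\in I}.
\]
As before, $z$ is equivariant, and $z(v\pm\s u)\equiv z(v)\pmod{\s w}$.

Let $\Omega_0=\{v\in\ZZ^r:|v|\leq r\}$.
Its cardinality is at most the volume of the ball of radius $2r$, which is at most $(9\sqrt r)^r$.
So condition (i) of Proposition \ref{P1} holds with
\[
\ell=\bigl\lceil2(9\sqrt r)^{r/m}\bigr\rceil\ll\sqrt r .
\]
Let $\Omega=\{v\in\ZZ^r:|v|\leq(2\ell+1)\sqrt r\}$, which contains $\Omega_0$.
For $i\neq j$, some $\s$ fixes $P_i$ and negates $P_j$.
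The $P_i$ are therefore orthogonal for the canonical height, and $\hat h(Z_i(v))\leq|v|^2H$.
Thus (ii) holds with a bound $H'\ll r^2H$.

For $v\in\Omega\setminus\Omega_0$, the random variable $Y=\sum_i\s_iv_i$ has $\EE Y^2=|v|^2$ and $\EE Y^4\leq3|v|^4$.
By the Paley--Zygmund inequality, $|Y|\geq|v|/2>r/2$ with probability at least $3/16$.
In that case $|v\pm\s u|^2=|v|^2-2|Y|+r<|v|^2$ for a suitable sign.
So (iii) holds with $\theta=3/16$.
Since $m\ell H'\ll r^{7/2}H$, condition (iv) holds if $C_2$ is large.
Therefore a nonzero form vanishes on $z(\Omega)$.

The set $\Omega$ contains all $v$ supported on $I$ with $0\leq v_i\leq2\ell+1$.
Since $P_i$ has infinite order and $x$ has degree two, $x(Z_i(v))$ takes at least $\ell+1$ values as $v_i$ varies.
Again this contradicts Lemma \ref{tree}.
\end{proof}

\section{\textbf{Pullbacks of a curve by power maps}}\label{S4}

Let $p$ be the characteristic of $\FF_q$.
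Let $C$ be a smooth projective curve over $\Fb$, let $t\colon C\to\PP^1$ be a separable map of degree $D$, and let $g$ be a nonconstant rational map from $C$ to $G$, where $G$ is $\Gm$ or an abelian variety.
Fix a separable closure of $\Fb(T)$, with Galois group $\Pi$.
For $n\geq1$ prime to $p$, let $Y_n$ be the set of the $D$ points $y$ of $C$ over this closure with $t(y)=T^n$.

We say that $g$ is \emph{reduced} if any two points of $g(Y_1)$ are equal or differ by a point of infinite order.
The same then holds for every $g(Y_n)$, as we see by substituting $T^n$ for $T$.
Some positive multiple of any $g$ is reduced, since only finitely many torsion differences have to be killed.

\begin{proposition}\label{P4}
If $g$ is reduced, then at least one of the following holds.
\begin{enumerate}
\item[(A)] Let $n_1<\dots<n_r$ be positive integers prime to $pD$, and let $y_i\in Y_{n_i}$.
Then for every $i$ there is $\tau_i\in\Pi$ which fixes $g(y_1),\dots,g(y_{i-1})$ and for which $\tau_ig(y_i)-g(y_i)$ has infinite order.
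\item[(B)] There are $s\in\Fb(C)$, an integer $e\geq1$, and a rational map $\psi$ from $\PP^1$ to $G$ such that $t=s^e$ and $g=\psi(s)$.
\end{enumerate}
\end{proposition}

\subsection{Preliminaries}

\begin{lemma}\label{priv}
Let $B\subset\Fb^\times$ be finite and nonempty, and let $n$ be prime to $p$.
There is $\gamma\in\Fb^\times$ such that $\gamma^n\in B$ and $\gamma^{n'}\notin B$ for $1\leq n'<n$.
\end{lemma}

\begin{proof}
Let $\beta\in B$ have the largest order, say $b$.
The $n$th power map sends the primitive $(nb)$th roots of unity onto the primitive $b$th roots of unity.
So there is $\gamma$ of order $nb$ with $\gamma^n=\beta$.
If $\gamma^{n'}\in B$, then $nb=\ord\gamma\leq n'b$.
\end{proof}

Let $M_n$ be the Galois extension of $\Fb(T)$ generated by the points of $g(Y_n)$.
It is the base change of $M_1$ along $T\mapsto T^n$.

\begin{lemma}\label{new}
Suppose that $M_1$ is ramified at a point of $\Fb^\times$, or is wildly ramified at $0$ or $\infty$.
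Then, for $n$ prime to $p$, the field $M_n$ is not contained in the compositum of $\Fb(T)$ and the fields $M_{n'}$ with $n'<n$ and $p\nmid n'$.
\end{lemma}

\begin{proof}
Let $B$ be the set of branch points of $M_1$ in $\Fb^\times$.
The map $T\mapsto T^n$ is \'etale on $\Gm$, so $M_n$ is ramified at $\gamma\in\Fb^\times$ exactly when $\gamma^n\in B$.
If $B$ is nonempty, Lemma \ref{priv} gives a point at which $M_n$ is ramified and the compositum is not.

Suppose instead that $M_1$ is wildly ramified at $0$; the case of $\infty$ is the same.
The largest break $\nu$ of the ramification filtration of $M_1$ at $0$, in the upper numbering, is then positive.
A totally and tamely ramified base change of degree $n$ multiplies positive breaks by $n$, and the largest break of a compositum is the maximum of the largest breaks of its factors; see \cite[Chapter IV, \S3]{Se} and \cite[1.13]{Ka}.
So the largest break of $M_n$ is $n\nu$, while that of the compositum is smaller.
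\end{proof}

\subsection{Proof of Proposition \ref{P4}}
Suppose first that the hypothesis of Lemma \ref{new} holds.
A point of $Y_{n_i}$ has degree $D$ over $\Fb(T^{n_i})$.
Since $(n_i,D)=1$, it also has degree $D$ over $\Fb(T)$, so $\Pi$ is transitive on $Y_{n_i}$.
Let $\Pi_i$ be the normal subgroup of $\Pi$ which fixes $M_{n_1},\dots,M_{n_{i-1}}$.
If $\Pi_i$ fixed $g(y_i)$, it would fix all conjugates of $g(y_i)$, and hence $M_{n_i}$.
This is contrary to Lemma \ref{new}.
So some $\tau_i\in\Pi_i$ moves $g(y_i)$, and (A) follows because $g$ is reduced.

Otherwise $M_1$ is tame and unramified outside $0$ and $\infty$.
The subfield $\Fb(t,g)$ of $\Fb(C)$ embeds in $M_1$ with $t\mapsto T$, so it has the same property over $\Fb(t)$.
By the Riemann--Hurwitz formula, it has genus zero and is totally ramified over $0$ and $\infty$.
It is therefore $\Fb(s)$ with $s^e=t$, which is (B).
\qed

\section{\textbf{Proofs of the theorems}}\label{S5}

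We first find conjugates which are small powers of a single element.
This step follows Voloch \cite{Vo2007}.

\begin{lemma}\label{expo}
Let $a\in\Fb^\times$ have order $R$ and degree $d$ over $\FF_q$.
Let $r,D\geq1$ be integers, and let $\eta>0$.
There are an element $\alpha$ of degree $d$ over $\FF_q$ and positive integers $n_1<\dots<n_r$ prime to $pD$ such that each $\alpha^{n_i}$ is conjugate to $a$ over $\FF_q$, and
\[
n_r\ll_{D,\eta}rR/d+R^{\eta}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be Euler's function, and let $\omega(R)$ be the number of prime divisors of $R$.
By inclusion and exclusion, the number of $n\leq N$ prime to $pDR$ is at least
\[
\frac{N\phi(R)}{2DR}-2^{\omega(R)+1}D .
\]
This is at least $r\phi(R)/d$ for some $N\ll_{D,\eta}rR/d+R^\eta$.
The subgroup $\langle q\rangle$ of $(\ZZ/R\ZZ)^\times$ has index $\phi(R)/d$, so $r$ of these integers lie in one coset $b\langle q\rangle$.
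Take $\alpha=a^{b'}$, where $bb'\equiv1\pmod R$.
It has order $R$, and hence degree $d$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Implied constants may depend on $q$, $G$, $X$, and $\e$.
We shall show, under the weaker assumption $\ord a\ll d^{2-\e}$, that $\log\ord P\gg r$ for large $d$, where
\[
r=\bigl\lfloor d^{\,\e/(6D+10)}\bigr\rfloor .
\]
This implies the theorem.
It also allows us to replace $\FF_q$ by a fixed finite extension, and to translate $X$ by a fixed point of $G(\Fb)$, since these operations change $d$ and $\ord P$ by bounded factors.

Let $C$ be the smooth projective model of $X$, let $t$ be the first coordinate, and let $\kappa\in C(\Fb)$ lie over $(a,P)$.
If the map from $X$ to the abelian quotient of $G$ is nonconstant, call it $g$.
Otherwise, after an extension of $\FF_q$ and a translation, $X$ lies in a split torus $\Gm\times\Gm^j$.
As $X$ is not a coset, some coordinate $g$ is multiplicatively independent of $t$ modulo constants.
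In either case we replace $G$ by the target of $g$, and we replace $g$ by a positive multiple which is reduced in the sense of Section \ref{S4}, after first making $t$ separable.
The latter is done by extracting $p$th roots of $t$, which does not change $d$ or $\ord a$ and only lowers $D$.
We have $\ord g(\kappa)\leq\ord P$, so it suffices to prove that $\log\ord g(\kappa)\gg r$.

\smallskip
\emph{Case \textup{(A)} of Proposition \ref{P4}.}
Take $\alpha$ and $n_1<\dots<n_r$ from Lemma \ref{expo}, with $\eta$ small, so that $n_r\ll rd^{1-\e}$.
For each $i$ there is a conjugate $\kappa_i$ of $\kappa$ over $\FF_q$ with $t(\kappa_i)=\alpha^{n_i}$.

Choose a prime not dividing $d$, and let $k$ be the union of the extensions of $\FF_q$ whose degree is a power of this prime.
Then $k$ is infinite, and $\alpha$ still has degree $d$ over $k$.
Let $K=k(T)$, let $\fp$ be the place $T=\alpha$, of degree $d$, and let $L$ be the Galois extension of $K$ generated by $Y_{n_1},\dots,Y_{n_r}$.
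Fix $w\mid\fp$ and a $k$-embedding of its residue field in $\Fb$ which sends $T$ to $\alpha$.

Since $d$ is large, no conjugate of $a$ is a branch point of $t$.
Hence $\fp$ is unramified in $L$, and reduction modulo $w$ maps $Y_{n_i}$ bijectively onto $t^{-1}(\alpha^{n_i})$.
Let $y_i\in Y_{n_i}$ reduce to $\kappa_i$, and put $P_i=g(y_i)$.
This point has at most $D$ conjugates over $K$, it reduces to $g(\kappa_i)\in G(\Fb)$, and
\[
h(P_i)=\frac{n_i}{D}\deg g^*\mathcal O(1)\ll rd^{1-\e}.
\]
The restrictions to $L$ of the automorphisms in (A) are as required in Proposition \ref{P2}.
Since $r^{6D+9}d^{1-\e}=o(d)$, that proposition applies, and the points $g(\kappa_i)$ generate a group with more than $2^{r/2}$ elements.
They are conjugates of $g(\kappa)$, so they are all killed by $\ord g(\kappa)$.
It follows that $(\ord g(\kappa))^{2\dim G}>2^{r/2}$, as required.

\smallskip
\emph{Case \textup{(B)} of Proposition \ref{P4}.}
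Here we use the direct argument of \cite{GS} and \cite{Vo2007}.
A rational map from $\PP^1$ to an abelian variety is constant, so $G=\Gm$.
By the independence of $t$ and $g$, the set $B$ of zeros and poles of $\psi$ in $\Fb^\times$ is nonempty.
Extend $\FF_q$ so that $s$ and $\psi$ are defined over it.
The element $s(\kappa)$ has degree $\asymp d$ and order $\ll d^{2-\e}$.
Apply Lemma \ref{expo} to it.
Then $n_r\ll rd^{1-\e}$, and the elements $\psi(\alpha^{n_i})$ are conjugates of $g(\kappa)$, hence powers of it.

A relation \eqref{eqrel} between these elements would say that
\[
\psi(T^{n_i})\prod_{j<i}\psi(T^{n_j})^{-c_{ij}}\in\FF_q(T)
\]
takes the value $1$ at $\alpha$.
This function has a zero or a pole by Lemma \ref{priv}, so it is nonconstant.
Its degree is $\ll r^2d^{1-\e}=o(d)$, so it cannot take the value $1$ at $\alpha$.
Lemma \ref{rel} now gives $\ord g(\kappa)\geq2^r$.
\qed

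\subsection{Proof of Theorem \ref{T2}}
Implied constants depend only on $\e$.
Put
\[
r=\bigl\lfloor c_0\,(d^2R^{-1-\e})^{2/9}\bigr\rfloor,
\]
where $c_0=c_0(\e)\in(0,1)$ is small.
If $r<8$, the assertion follows from $\ord P\geq2$.
So let $r\geq8$.
Since $d\leq R$, we have $d\geq r$.

Apply Lemma \ref{expo} to $\zeta$ with $D=1$ and $\eta=\e$, so that $n_r\ll rR^{1+\e}/d$.
Let $K=\FF_q(T)$, let $x_i=T^{n_i}$, and let $\fp$ be the place $T=\alpha$.
By Lemma \ref{priv}, applied to the set of nonzero roots of $f$, each $f(x_i)$ has a simple zero which is not a zero of any $f(x_j)$ with $j<i$.
Hence the field $L$ of Proposition \ref{P3} has degree $2^r$.
It is unramified at $\fp$, because $\alpha^{n_i}$ has degree $d>3$ and so is not a root of $f$.
We have $\hat h(P_i)=n_i$, so $P_i$ has infinite order and we may take $H=n_r$.
Then $r^{7/2}H\ll c_0^{9/2}d$, and Proposition \ref{P3} applies if $c_0$ is small enough.

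Up to sign, the reduction of $P_i$ is a conjugate of $P$.
Therefore $(\ord P)^2>2^{r/\log r}$.
Since $\log r\leq\log R\ll R^{\e/2}$, the theorem follows.
\qed

\subsection{Proof of Theorem \ref{T3}}
Implied constants depend only on $f$.
By the prime ideal theorem, there are $\gg N/\log N$ primes $\varpi\leq N/3$, not dividing the discriminant of $f$, modulo which $f$ has a root.
Choose such a root $x\in(N/3,2N/3]$.
It is a simple root, so $\varpi$ divides one of $f(x)$ and $f(x+\varpi)$ exactly once.

Among the values $f(x)$ with $N/3<x\leq N$, choose a basis for the subgroup of $\QQ^\times/\QQ^{\times2}$ which they generate.
Each of the above primes divides some member of the basis, and each member has $O(\log N)$ prime factors.
So the basis has $\gg N/(\log N)^2$ members.
With $r=\lceil N/(\log N)^3\rceil$, we can thus find integers $x_1,\dots,x_r\in(N/3,N]$ for which the field $L$ of Proposition \ref{P3} has degree $2^r$ over $\QQ$.

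We have $\hat h(P_i)=\log N+O(1)$.
So, for $N_0$ large, the $P_i$ have infinite order and we may take $H=2\log N$.
Since $p\geq\exp(N^{7/2})$, the prime $p$ divides neither $2f(x_1)\cdots f(x_r)$ nor the discriminant of $f$.
It is therefore a prime of good reduction, unramified in $L$.
Moreover $C_2r^{7/2}H\leq N^{7/2}\leq\log p$.
The reductions of the $P_i$ are points of $E(\FF_{p^2})$ with abscissa in $\{1,\dots,N\}$.
By Proposition \ref{P3}, they generate a group of order greater than $2^{r/\log r}\geq2^{N/(\log N)^4}$.
\qed

\end{document}
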